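\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fr}{\mathfrak{f}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Size}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
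\numberwithin{equation}{section}

\begin{document}

\title{Finite groups with isomorphic holomorphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the holomorph of a finite group determines neither the
order of the group, nor whether it is nilpotent or soluble. Indeed,
every finite group is a quotient of a group whose holomorph is
isomorphic to that of a finite $p$-group.

On the other hand, a finite perfect group whose center has exponent at
most two is determined by its holomorph among all groups. This is best
possible: every other finite abelian group is the center of two perfect
groups of different orders with isomorphic holomorphs.
\end{abstract}

\maketitle

\section{Introduction}

How much of a finite group $G$ can be recovered from its
\emph{holomorph} $\Hol(G)$, the semidirect product of $G$ by $\Aut(G)$?
The question has two readings. One may regard $\Hol(G)$ as the
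normalizer of the right regular representation in the group $S(G)$ of
permutations of $G$, and look for the other regular subgroups with the
\emph{same} normalizer. Or one may forget the action, and look for all
groups $H$ such that $\Hol(H)$ is \emph{isomorphic} to $\Hol(G)$.

The first problem goes back to G.A.~Miller~\cite{Miller}. The classical
examples of non-isomorphic groups with the same holomorph are the
dihedral and generalized quaternion groups of order $2^n\ge16$, see
T.~Kohl~\cite{Kohl}. A.~Caranti and F.~Dalla Volta~\cite{CDV} proved
that a group with the same holomorph as a finite perfect group $G$
arises from $G$ by replacing a central factor with its opposite. Such a
group is isomorphic to $G$ when $Z(G)=1$, but need not be when $Z(G)$
has order $3$. For later work in this direction see
\cite{BF,CT,Tsang}.

This paper is about the second problem.

\begin{definition}
A group $G$ is \emph{determined by its holomorph} if every group $H$
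with $\Hol(H)\cong\Hol(G)$ is isomorphic to $G$.
\end{definition}

W.H.~Mills~\cite{Mills51,Mills53} showed that finite abelian groups have
this property. Infinite abelian groups are considered in~\cite{BN}, and
relative holomorphs in~\cite{GHS}. In the finite examples of isomorphic
holomorphs that we know of from the literature, the two groups are
regular on the same set, and thus have the same order. The following
example shows that this need not be so.

\begin{example}\label{ex:first}
Let $q\ge5$ be a prime, $n\ge2$, and
$V=\F_q^n\oplus\F_q^n\oplus\F_q$. Let
$(a,t)\in\GL(n,q)\times\F_q^\times$ act on $V$ as $(a,ta,t)$. Regarding
$\F_q^\times$ also as the center of $\GL(n,q)$, put
\[
 G=V\rtimes(\F_q^\times\times\F_q^\times),\qquad
 H=V\rtimes(\GL(n,q)\times\F_q^\times).
\]
Then $\Hol(G)\cong\Hol(H)$. For $q=5$ and $n=2$, the group $G$ is
metabelian of order $50\,000$, and $H$ is insoluble of order
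$6\,000\,000$.
\end{example}

Our first theorem says that nothing like the result of Mills holds for
nilpotent groups.

\begin{theorem}\label{thm:nilpotent}
Let $B$ be a finite group, and let $p\equiv7\pmod{12}$ be a prime not
dividing $\Size{B}$. There are a finite $p$-group $G$ of class $6$ and a
finite group $H$ such that
\[
 \Hol(G)\cong\Hol(H)\qquad\text{and}\qquad H/O_p(H)\cong B\times C_6.
\]
\end{theorem}

One can moreover prescribe any finite list of groups $B$ for a single
holomorph (Corollary~\ref{cor:many}). Our second theorem identifies the
centers for which a perfect group can always be recovered.

\begin{theorem}\label{thm:perfect}
Let $Z$ be a finite abelian group.
\begin{enumerate}
\item\label{item:rigid} If $Z$ has exponent at most $2$, then every
finite perfect group with center isomorphic to $Z$ is determined by its
holomorph.
\item\label{item:flexible} Otherwise, there are finite perfect groups
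$G$ and $H$ of different orders, both with center isomorphic to $Z$,
such that $\Hol(G)\cong\Hol(H)$.
\end{enumerate}
\end{theorem}

In particular, finite centerless perfect groups are determined by their
holomorphs. So are finite quasisimple groups, by the more general
Theorem~\ref{thm:rigid}. In proving this we cannot assume that $H$ is a
regular subgroup of $\Hol(G)$. We compare instead the two automorphisms
of the holomorph induced by the inversion maps of $G$ and of $H$, by
means of Sylow's theorem. The classification of finite simple groups is
not used.

The groups of Theorem~\ref{thm:nilpotent} and
Theorem~\ref{thm:perfect}\eqref{item:flexible} come from one
construction. We take for $G$ a central product of a group $K$, its
opposite, and a group $R$ whose automorphisms fix the center. Central
products of this shape appear in~\cite[Proposition~7.9]{CDV}, for a
different purpose. The new point is that the first two factors can be
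traded for a single larger one, a holomorph of $K$, without changing the
holomorph of the whole group. We do not know whether two
\emph{nilpotent} groups with isomorphic holomorphs can have different
orders.

Section~\ref{sec:holomorph} collects standard facts, and
Section~\ref{sec:example} deals with Example~\ref{ex:first}. The general
construction is given in Section~\ref{sec:central}, and applied to
$p$-groups in Section~\ref{sec:nilpotent}. Perfect groups are treated in
Section~\ref{sec:perfect}. The building blocks needed there are
constructed in Section~\ref{sec:blocks}.

\section{The holomorph of a group}\label{sec:holomorph}

\begin{notation}
Groups act on the right. For $g\in G$ we write $\rho(g):x\mapsto xg$ and
$\lambda(g):x\mapsto gx$, so that $\Hol(G)=\Aut(G)\rho(G)\le S(G)$.
Inside $\Hol(G)$ we identify $G$ with $\rho(G)$, and write
$G^*=\lambda(G)$. The opposite group of $G$ is denoted by $G^{\op}$.
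\end{notation}

The next statement is well known, see \cite[Section~2]{CDV}.

\begin{proposition}\label{prop:basic}
Let $X=\Hol(G)$.
\begin{enumerate}
\item The subgroups $G$ and $G^*$ are normal in $X$, and each is the
centralizer of the other. Thus $C_X(GG^*)=G\cap G^*=Z(G)$.
\item\label{item:full} Conjugation induces isomorphisms
$X/G^*\cong\Aut(G)$ and $X/G\cong\Aut(G^*)$.
\item\label{item:inv} Conjugation by the permutation $x\mapsto x^{-1}$
is an automorphism $\sigma$ of $X$ with $\sigma^2=1$, which centralizes
$\Aut(G)$ and maps $\rho(g)$ to $\lambda(g^{-1})$. Thus $\sigma$
exchanges $G$ and $G^*$, inverts $Z(G)$, and acts trivially on $X/GG^*$.
\end{enumerate}
\end{proposition}

If $\iota(g)$ denotes conjugation by $g$, then
$\alpha\rho(g)\mapsto(\alpha,\alpha\iota(g))$ is a homomorphism from
$\Hol(G)$ to $\Aut(G)\times\Aut(G)$. When $Z(G)=1$ it is injective, so
that
\begin{equation}\label{eq:fibre}
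 \Hol(G)\cong\{(\alpha,\beta)\in\Aut(G)\times\Aut(G):
 \alpha^{-1}\beta\in\Inn(G)\}.
\end{equation}

\section{A first example}\label{sec:example}

We verify Example~\ref{ex:first}. Both groups have the form
$V\rtimes E$, with $E\le\GL(V)$ and
\[
 Z(E)=\{(s,st,t):s,t\in\F_q^\times\}.
\]
They are centerless, and $V$ is their largest normal $q$-subgroup. As
$Z(E)$ has order prime to $q$ and fixes no non-zero vector, all
complements of $V$ are conjugate. Therefore
\[
 \Aut(V\rtimes E)=V\rtimes N_{\GL(V)}(E).
\]

The three summands of $V$ are the eigenspaces of $Z(E)$, for the
characters $s$, $st$ and $t$. The normalizer of $E$ permutes them, and
fixes the third one because of its dimension. An element exchanging the
first two would both fix and invert the character $t$, which is
impossible for $q\ge5$. So the normalizer consists of triples
$(b,c,x)\in\GL(n,q)^2\times\F_q^\times$. For $G$ all triples occur. For
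$H$ we get those for which $b$ and $c$ induce the same automorphism of
$\GL(n,q)$, that is, the triples $(b,sb,x)$ with $s$ a scalar. The coset
of such a triple modulo $E$ is given by $s/x$.

By~\eqref{eq:fibre}, both holomorphs are semidirect products of
$V\oplus V$ by a group of block diagonal matrices. These matrices are
\begin{align*}
 &(b,\ c,\ x;\ sb,\ stc,\ tx)&&\text{for }\Hol(G),\\
 &(b,\ sb,\ x;\ c,\ stc,\ tx)&&\text{for }\Hol(H),
\end{align*}
where $b,c\in\GL(n,q)$ and $s,t,x\in\F_q^\times$ are arbitrary.
Exchanging the second and the fourth summand of $V\oplus V$ gives the
required isomorphism.

\section{Central products}\label{sec:central}

Fix a finite abelian group $Z$.

\begin{definition}
A \emph{group over $Z$} is a finite group $K$ with an identification
$Z(K)=Z$. We write $\Aut_Z(K)$ for the group of automorphisms of $K$
that fix $Z$ elementwise, and
\[
 \Out_Z(K)=\Aut_Z(K)/\Inn(K),\qquad \Hol_Z(K)=\Aut_Z(K)\rho(K).
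\]
The central product of two groups over $Z$, amalgamating $Z$, is denoted
by $K_1\circ K_2$.
\end{definition}

The groups $K^{\op}$ and $K_1\circ K_2$ are again groups over $Z$. There
is an isomorphism $K\to K^{\op}$ \emph{over $Z$}, that is, one which is
the identity on $Z$, if and only if $K$ has an automorphism inverting
$Z$.

Let $L=\Hol_Z(K)$. It contains $K$ and $K^*$, so its center is
$\rho(Z)$, and $L$ is a group over $Z$. We have $L/K^*\cong\Aut_Z(K)$,
$L/K\cong\Aut_Z(K^*)$ and $L/KK^*\cong\Out_Z(K)$. Since
$\lambda(z)=\rho(z)$ for $z\in Z$, we also have
\begin{equation}\label{eq:op}
 KK^*\cong K\circ K^{\op}\quad\text{and}\quad
 \Hol_Z(K^{\op})=\Hol_Z(K)
\end{equation}
as groups over $Z$. The automorphism $\sigma$ of
Proposition~\ref{prop:basic}\eqref{item:inv} normalizes $L$ and inverts
$Z$. Hence
\begin{equation}\label{eq:Lop}
 L^{\op}\cong L\quad\text{over }Z,
\end{equation}
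whether or not the same is true of $K$.

Suppose now that $G=K_1\circ\dots\circ K_n$, that each $K_i$ is
characteristic in $G$, and that $\Aut(G)$ fixes $Z$ elementwise. Then
$\Aut(G)=\prod_i\Aut_Z(K_i)$, and so
\begin{equation}\label{eq:product}
 \Hol(G)\cong\Hol_Z(K_1)\circ\dots\circ\Hol_Z(K_n).
\end{equation}

\begin{theorem}\label{thm:trade}
Let $K$ and $R$ be groups over $Z$. Put $L=\Hol_Z(K)$, and
\[
 G=K\circ K^{\op}\circ R,\qquad H=L\circ R.
\]
Assume that
\begin{enumerate}[\upshape(a)]
\item $\Aut(R)=\Aut_Z(R)$;
\item $\Out_Z(K)$ has trivial center, and has no non-trivial
homomorphism to $Z$;
\item the subgroup $K$ of $L$ is invariant under $\Aut_Z(L)$;
\item the displayed factors of $G$ and of $H$ are characteristic.
\end{enumerate}
Then $\Hol(G)\cong\Hol(H)$. Moreover $G$ is isomorphic to a normal
subgroup of $H$ with quotient $\Out_Z(K)$.
\end{theorem}

\begin{proof}
We first show that every $\alpha\in\Aut_Z(L)$ is inner. By (c), $\alpha$
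normalizes $K$, and hence its centralizer $K^*$. Composing with an inner
automorphism, we may assume that $\alpha$ is trivial on $K$. It is then
trivial on $L/K^*$, and thus on $L/KK^*$.

On $K^*$ the map $\alpha$ agrees with conjugation by some $y\in L$, and
so it also agrees with conjugation by $y$ on $L/K$. It follows that $y$
is central modulo $KK^*$. By (b) we have $y\in KK^*$, and we may take
$y\in K^*$. Composing with conjugation by $y^{-1}$, we reduce to the
case where $\alpha$ is trivial on $KK^*$. Now $x\mapsto x^{-1}x^\alpha$
takes values in $C_L(KK^*)=Z$, and defines a homomorphism $L/KK^*\to Z$.
By (b), $\alpha=1$.

Therefore $\Hol_Z(L)=LL^*\cong L\circ L^{\op}\cong L\circ L$ over $Z$,
by \eqref{eq:op} and~\eqref{eq:Lop}. Conditions (a) and (d) allow us to
apply~\eqref{eq:product} to both groups, and we get
\[
 \Hol(G)\cong L\circ L\circ\Hol_Z(R)
 \cong\Hol_Z(L)\circ\Hol_Z(R)\cong\Hol(H).
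\]
The last statement follows from~\eqref{eq:op}.
\end{proof}

\section{Nilpotent groups}\label{sec:nilpotent}

Let $B$ and $p$ be as in Theorem~\ref{thm:nilpotent}. We will use the
Lazard correspondence \cite[Chapters 9 and 10]{Khukhro} to regard a
finite $p$-group of class less than $p$ as a Lie ring on the same set,
and conversely. The two structures have the same homomorphisms, the same
commuting pairs and the same lower central series. Normal subgroups are
ideals, conjugation by $x$ is the exponential of $v\mapsto[v,x]$, and
passing to the opposite group changes the sign of the bracket. In this
section brackets are Lie brackets, and are left-normed.

We control the automorphisms of $K$ by imposing relations in the top
degree of a free nilpotent Lie algebra. This idea is due to R.M.~Bryant
and L.G.~Kov\'acs~\cite{BK}. The properties we need are proved directly.

\subsection{The groups $K$ and $R$}

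Let $m=8\Size{B}$, and let $V=V_1\oplus\dots\oplus V_m$, where $V_j$ is
the free $\F_pB$-module on one generator $x_j$. Write
$V^j=\bigoplus_{k\ne j}V_k$. Let $\fr=\bigoplus_{i\ge1}\fr_i$ be the
free Lie algebra on the vector space $V$, viewed inside the tensor
algebra. Subalgebras of $\fr$ are free by the theorem of Shirshov and
Witt \cite[Chapter~2]{Reu}, so
\begin{equation}\label{eq:free}
 [a,b]\ne0\quad\text{for linearly independent }a,b\in\fr.
\end{equation}
Let $Z_0$ be the largest quotient of $\fr_6$ on which $B$ acts
trivially. Both $\fr$ and $Z_0$ are graded by $\mathbb Z^m$, where $V_j$
has as its multidegree the $j$-th unit vector $e_j$.

For every $n\ge4$ there is a $p$-group $R$ with the following
properties, see \cite{Car} and \cite[Section~5]{CT}. One has $R'=Z(R)$;
the quotient $U=R/R'$ is elementary abelian of rank $n$; the commutator
map identifies $R'$ with $\Lambda^2U$; and every automorphism of $R$ is
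trivial on $U$, and hence on $R'$. We put $Z=Z(R)$, so that condition
(a) of Theorem~\ref{thm:trade} holds. Taking $n$ large, we embed $Z_0$
in $\Lambda^2U_0\le Z$ for a hyperplane $U_0$ of $U$. Then for $r\in U$
\begin{equation}\label{eq:wedge}
 r\wedge U\subseteq Z_0\quad\text{implies}\quad r=0.
\end{equation}

Let $K=K_1\oplus\dots\oplus K_6$ be the graded Lie algebra with
$K_i=\fr_i$ for $i\le5$ and $K_6=Z$. Brackets of degree $6$ are computed
through $\fr_6\to Z_0\le Z$, and those of higher degree are zero. Write
$K_{\ge i}=K_i\oplus\dots\oplus K_6$. Note that $K$ is generated by $V$
and $Z$.

We need a way to compute in $Z_0$. The map
\begin{equation}\label{eq:elim}
 w\otimes u_1\otimes\dots\otimes u_k\mapsto[w,u_1,\dots,u_k]
\end{equation}
is an isomorphism of $B$-modules from $V_j\otimes(V^j)^{\otimes k}$ onto
the part of $\fr_{k+1}$ of degree one in $V_j$. It is onto by the Jacobi
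identity, and its inverse picks out the monomials that begin with a
letter from $V_j$. As $V_j$ is free, we obtain a linear map
$\pi_j:Z_0\to(V^j)^{\otimes5}$, which vanishes on the components whose
degree in $V_j$ is not one, such that
\begin{equation}\label{eq:pi}
 \pi_j([x_jb,u_1,\dots,u_5])=u_1b^{-1}\otimes\dots\otimes u_5b^{-1}
\end{equation}
for $b\in B$ and $u_i\in V^j$. In particular
\begin{equation}\label{eq:pi-lie}
 \pi_j([x_j,a])=a\quad\text{if $a\in\fr_5$ does not involve $V_j$.}
\end{equation}
Thus $Z_0\ne0$, and $K$ has class $6<p$.

\begin{lemma}\label{lemma:mix}
Let $f,f':V\to\fr_5$ be linear maps such that $[f(v),w]=[v,f'(w)]$ in
$Z_0$ for all $v,w\in V$. Then $f=f'=0$.
\end{lemma}

\begin{proof}
The equations are homogeneous. So if there is a non-zero solution, there
is one for which $f$ and $f'$ both shift multidegrees by the same
$d\in\mathbb Z^m$. For some $k$ the vector $d+e_k$ is non-negative with
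sum $5$, so $d$ has at most six non-zero coordinates. Choose $i\ne j$
with $d_i=d_j=0$.

Apply $\pi_j$ to $[x_j,f(x_i)]=[f'(x_j),x_i]$. By~\eqref{eq:pi-lie} the
left-hand side gives $f(x_i)$. By \eqref{eq:elim} and~\eqref{eq:pi}, the
right-hand side gives a tensor all of whose monomials end with a letter
from $V_i$. As $f(x_i)$ has degree one in $V_i$, none of its monomials
begins with such a letter, and so $f(x_i)=0$ by~\eqref{eq:elim}. In the
same way $f(x_j)=0$.

Now let $w\in V_k$, for any $k$. One of $i,j$, say $i$, differs from
$k$. Then $f'(w)$ does not involve $V_i$, and
$[x_i,f'(w)]=[f(x_i),w]=0$. Hence $f'(w)=0$ by~\eqref{eq:pi-lie}. Thus
$f'=0$, and by symmetry $f=0$.
\end{proof}

By~\eqref{eq:free}, the center of $K/Z$ is the image of $\fr_5$. The
case $f'=0$ of Lemma~\ref{lemma:mix} then shows that $Z(K)=Z$, so that
$K$ is a group over $Z$.

\begin{lemma}\label{lemma:ideals}
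Of two commuting ideals of $K$, at least one is contained in $K_{\ge3}$.
\end{lemma}

\begin{proof}
Otherwise they contain elements $a$ and $b$, respectively, whose lowest
terms have degree at most $2$. If the two degrees agree, replace $a$
with $[a,v]$, for a $v\in V$ that does not commute with its lowest term.
Now the degrees are distinct, with sum at most $5$, and $[a,b]\ne0$
by~\eqref{eq:free}.
\end{proof}

\subsection{Automorphisms}

Let $\omega\in\F_p^\times$ have order $6$. The subgroup
$D=B\times\langle\omega\rangle$ of $\GL(V)$ acts on $K$, fixing $Z$
elementwise.

\begin{lemma}\label{lemma:aut}
Suppose that an automorphism of $K$ acts on $Z$ as multiplication by
$\varepsilon=\pm1$. Then $\varepsilon=1$, and the map $g$ induced on
$V=K/K_{\ge2}$ lies in $D$.
\end{lemma}

\begin{proof}
Call $u\in V$ \emph{free} if the vectors $ub$, for $b\in B$, are
linearly independent. A non-zero element of $\F_pB$ annihilates a
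subspace of codimension at least $m$. So fewer than
$p^{\Size{B}-m}\Size{V}$ vectors are not free, and every subspace of
codimension at most $4\Size{B}$ contains a free vector.

For $u,w\in V$ we have
$[wg,ug,\dots,ug]=\varepsilon[w,u,\dots,u]$ in $Z_0$, where $u$ occurs
five times. Take $u$ in the subspace $W_j=V^j\cap V^jg^{-1}$, which has
codimension at most $2\Size{B}$. Let $\sum_b a_bx_jb$ and
$\sum_b c_bx_jb$ be the $V_j$-components of $w$ and $wg$. Applying
$\pi_j$ we get
\begin{equation}\label{eq:tensor}
 \sum_{b\in B}c_b\,(ugb^{-1})^{\otimes5}
 =\varepsilon\sum_{b\in B}a_b\,(ub^{-1})^{\otimes5}.
\end{equation}

First let $w=x_j$, so that the right-hand side is
$\varepsilon u^{\otimes5}$. Choose $u$ with $ug$ free, and compare ranks
in $V\otimes V^{\otimes4}$. We see that $c_b\ne0$ for exactly one
$b=b_j$. Using~\eqref{eq:tensor} for all $u\in W_j$, we find that $g$
agrees on $W_j$ with $\mu_jb_j$, for a scalar $\mu_j$. Each
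$W_j\cap W_k$ contains a free vector, so $\mu_j=\mu$ and $b_j$ do not
depend on $j$. Composing with an element of $B$, we may assume $b_j=1$.

Now let $w$ be arbitrary, and let $u\in W_j$ be free. Then
\eqref{eq:tensor} gives $\mu^5c_b=\varepsilon a_b$ for all $b$. This
holds for every $j$, so $g$ is the scalar $\varepsilon\mu^{-5}$, and
$\mu^6=\varepsilon$. As $-1$ is not a square modulo $p$, we have
$\varepsilon=1$ and $\mu\in\langle\omega\rangle$.
\end{proof}

For every linear map $h:V\to K_{\ge2}$, the assignment $v\mapsto v+h(v)$
extends uniquely to an element of $\Aut_Z(K)$. These automorphisms form
a normal $p$-subgroup $A$, and $\Aut_Z(K)=A\rtimes D$ by
Lemma~\ref{lemma:aut}. The maps $h$ also extend uniquely to derivations
of $K$ that vanish on $Z$. These form a graded Lie algebra
\[
 \Delta=\Delta_1\oplus\dots\oplus\Delta_5,\qquad
 \Delta_i=\Hom(V,K_{i+1}).
\]
The exponential map $\Delta\to A$ is injective, and so bijective by
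counting. The semidirect sum $P=\Delta\oplus K$ is graded in degrees
$1,\dots,6$, so it has class less than $p$, and as a group it is
$A\rho(K)$. Thus
\[
 L=\Hol_Z(K)=P\rtimes D.
\]
The homogeneous component $P_i$ is the $\omega^i$-eigenspace of
$\omega\in D$, and $P_6=Z$. In particular, the normal $p$-subgroups of
$L$ are graded ideals of $P$.

\subsection{Proof of Theorem~\ref{thm:nilpotent}}

Define $G$ and $H$ as in Theorem~\ref{thm:trade}. Then $G$ is a
$p$-group of class $6$, and $H/O_p(H)\cong D\cong B\times C_6$. It
remains to check conditions (b), (c) and (d).

\smallskip
\emph{Condition} (b). We have $\Out_Z(K)=(A/\Inn(K))\rtimes D$. The
element $\omega$ has no eigenvalue $1$ on $\Delta$. So $\Out_Z(K)$ has
no quotient of order $p$, and its center is contained in $D$. Consider
the subspace $\Hom(V_1,[V_2,V_3])$ of $\Delta_1$, the maps being
extended by zero on $V^1$. It contains no non-zero inner derivation. It
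is a free $\F_pB$-module on which $\omega\in D$ acts as the scalar
$\omega$, so $D$ acts faithfully on it. Hence the center of $\Out_Z(K)$
is trivial.

\smallskip
\emph{Condition} (c). Let $\alpha\in\Aut_Z(L)$. Then $I=K^\alpha$ and
$J=(K^*)^\alpha$ are commuting graded ideals of $P$. They have class
$6$, so their components $I_1,J_1$ of degree one are non-zero. By
Lemma~\ref{lemma:ideals}, one of $I\cap K$ and $J\cap K$ lies in
$K_{\ge3}$. Therefore one of $I_1,J_1$ centralizes $V$, and so lies in
$K^*$. By the symmetry $\sigma$, one of them lies in $K$. Neither can
lie in $K\cap K^*=Z$. So $I_1$ lies in $K$ or in $K^*$.

Suppose $I_1\le K$, that is, $I_1\le V$. The fifth term of the lower
central series of $I/Z$ is spanned by the brackets of five elements of
$I_1$. It has the dimension of $\fr_5$, because $I/Z\cong K/Z$. Hence
$I_1=V$, so that $I\ge K$, and $I=K$. In the other case we get $I=K^*$
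in the same way. But then $\alpha\sigma$ induces an automorphism of $K$
inverting $Z$, against Lemma~\ref{lemma:aut}.

\smallskip
\emph{Condition} (d). The subgroup generated by the $p'$-elements of $H$
lies in $L$, and contains $D$ and $P_1,\dots,P_5$. Its product with
$Z(H)=Z$ is therefore $L$. So $L$ and $R=C_H(L)$ are characteristic in
$H$.

Now let $\alpha\in\Aut(G)$, and let $I,J,Q$ be the images of
$K,K^{\op},R$. They are pairwise commuting ideals, which contain $Z$ and
have sum $G$. We consider their projections to the factors of
\[
 G/Z=K/Z\times K^{\op}/Z\times U.
\]
If an ideal of $G$ has non-zero projection to $K/K_{\ge2}$, then its
intersection with $K$ is not contained in $K_{\ge3}$. By
Lemma~\ref{lemma:ideals}, exactly one of $I,J,Q$ has this property. That
one projects onto $K/K_{\ge2}$, and hence onto $K/Z$. The same holds for
$K^{\op}$. Neither $I$ nor $J$ lies in $K_{\ge2}+K^{\op}_{\ge2}+R$,
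which has class at most $3$. So, exchanging the names of $I$ and $J$ if
necessary, $I$ projects onto $K/Z$ and $J$ projects onto $K^{\op}/Z$.
It follows that $J$ and $Q$ project into the center $\fr_5$ of $K/Z$,
and that $I$ and $Q$ project into the center $\fr_5$ of $K^{\op}/Z$.

If $U_1$ is the projection of $Q$ to $U$, then $Z=Q'=\Lambda^2U_1$, so
$U_1=U$. Let $r\in U$ be the projection of an element of $I+J$. That
element commutes with $Q$, so $r\wedge U\subseteq Z_0$, and $r=0$
by~\eqref{eq:wedge}. Comparing orders, we get $I+J=K+K^{\op}$. Taking
centralizers, we get $Q=R$. In particular $\alpha$ is trivial on $Z$.

We can now choose linear maps $f,f':V\to\fr_5$ such that
$(v,f(v),0)\in I/Z$ and $(f'(w),w,0)\in J/Z$ for all $v,w\in V$. As $I$
and $J$ commute, $[v,f'(w)]-[f(v),w]=0$. Lemma~\ref{lemma:mix} gives
$f=f'=0$, whence $I=K$ and $J=K^{\op}$. So $\alpha$ preserves or
exchanges $K$ and $K^{\op}$. An exchange would be an isomorphism
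$K\to K^{\op}$ over $Z$, which is excluded by Lemma~\ref{lemma:aut}.
This proves (d), and Theorem~\ref{thm:nilpotent}. \qed

\smallskip
Since $D$ acts faithfully on $K$, the subgroup $O_p(H)$ is the Fitting
subgroup $F(H)$. Given $B_1,\dots,B_n$, apply the theorem with distinct
primes $p_i$ that divide none of the $\Size{B_j}$, and call the
resulting pairs $G_i,H_i$. The holomorph of a direct product of groups
of coprime orders is the direct product of their holomorphs. So the
groups $H_i\times\prod_{j\ne i}G_j$ all have the holomorph of
$\prod_jG_j$, up to isomorphism. This gives

\begin{corollary}\label{cor:many}
Let $B_1,\dots,B_n$ be finite groups. There are a finite nilpotent group
$G$ and finite groups $E_1,\dots,E_n$ such that $\Hol(E_i)\cong\Hol(G)$
and $E_i/F(E_i)\cong B_i\times C_6$ for all $i$.
\end{corollary}

\section{Perfect groups}\label{sec:perfect}

\subsection{Centers of exponent at most two}

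Let $G\ne1$ be a finite perfect group. Write
\begin{equation}\label{eq:dec}
 G=A_1A_2\cdots A_n,
\end{equation}
where the $A_i$ are non-trivial, perfect, characteristic subgroups that
commute pairwise, and $n$ is as large as possible (compare
\cite[Section~7.2]{CDV}). The intersections
$A_i\cap\prod_{j\ne i}A_j$ are central, so
Theorem~\ref{thm:perfect}\eqref{item:rigid} is a special case of the
next result. Its hypothesis also holds whenever $n=1$, for instance when
$G$ is quasisimple.

\begin{theorem}\label{thm:rigid}
Suppose that $A_i\cap\prod_{j\ne i}A_j$ has exponent at most $2$ for
each $i$. Then $G$ is determined by its holomorph.
\end{theorem}

We need two lemmas. For a finite group $X$, let $\Cc$ be the set of the
centralizers of the non-abelian chief factors of $X$. For a normal
subgroup $N$, put
\[
 \Cc(N)=\{C\in\Cc:N\not\le C\}.
\]

\begin{lemma}\label{lemma:chief}
Let $N,N_1$ be normal subgroups of $X$.
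\begin{enumerate}
\item\label{item:det} If $N$ is perfect, then $N\le N_1$ if and only if
$\Cc(N)\subseteq\Cc(N_1)$.
\item\label{item:disj} If $[N,N_1]=1$, then $\Cc(NN_1)$ is the disjoint
union of $\Cc(N)$ and $\Cc(N_1)$.
\item\label{item:supp} If moreover $\tau\in\Aut(X)$ exchanges $N$ and
$N_1$, and is trivial on $X/NN_1$, then $\Cc(NN_1)$ is the set of
elements of $\Cc$ moved by $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is perfect and $N\not\le N_1$, take a chief factor $N/N_0$ with
$N\cap N_1\le N_0$. It is non-abelian, and is centralized by $N_1$ but
not by $N$. This gives~\eqref{item:det}, the converse being clear. For
$C\in\Cc$, the group $X/C$ has a unique minimal normal subgroup, which
is non-abelian. So $C$ contains one of any two commuting normal
subgroups, which gives~\eqref{item:disj}. Finally, $\tau$ exchanges the
disjoint sets $\Cc(N)$ and $\Cc(N_1)$, and fixes every subgroup
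containing $NN_1$.
\end{proof}

\begin{lemma}\label{lemma:central}
Let $H$ be a finite group, and $X=\Hol(H)$. Let $A$ and $B$ be
isomorphic perfect normal subgroups of $X$ such that $[A,B]=1$ and
$[HH^*,AB]\le Z(H)$. Then $A=B=1$.
\end{lemma}

\begin{proof}
We use several times that a perfect group of automorphisms which is
trivial on the factors of a normal series is trivial. Put $M=HH^*$ and
$Z=Z(H)=C_X(M)$. For a prime $p$ write $Z=Z_p\times Z_{p'}$.

We claim that $A$ centralizes $Z_p$ if and only if $O_p(A)\le Z(A)$. If
$A$ centralizes $Z_p$, then $[M,A]\le Z_{p'}$, so
$[M,O_p(A)]\le Z_{p'}\cap O_p(A)=1$. Thus $O_p(A)\le Z_p$, and $O_p(A)$
is central in $A$. Conversely, $[Z_p,A]\le O_p(A)$, so if $O_p(A)$ is
central in $A$, then $[Z_p,A,A]=1$, and $[Z_p,A]=1$. The same holds for
$B$.

Suppose $A\ne1$. Then $A$ does not centralize $Z$, as otherwise it would
centralize $M$, and be abelian. Since $A\cong B$, the claim provides a
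prime $p$ such that both $A$ and $B$ act non-trivially on $Z_p$.
Consider the $\F_pX$-modules
\[
 W=\{z\in Z\cap B:z^p=1\},\qquad Y=H/H'H^p(H\cap B).
\]
Clearly $A$ centralizes $W$, and $B$ centralizes $Y$.

The group $B$ acts non-trivially on $\Omega_1(Z_p)$, because each factor
$\Omega_{i+1}(Z_p)/\Omega_i(Z_p)$ embeds in it. As $B$ is trivial on
$\Omega_1(Z_p)/W$, it acts non-trivially on $W$.

The group $A$ induces central automorphisms on $H$, so it centralizes
$H'$, and it also centralizes $H\cap B$. If it were trivial on $Y$, it
would be trivial on the Sylow $p$-subgroup of the abelian group
$H/H'(H\cap B)$, and thus on $Z_p$. So $A$ acts non-trivially on $Y$.

It follows that the module $E=\Hom(Y,W)$ satisfies $[E,A,B]\ne0$. On the
other hand, each $f\in E$ defines an automorphism $x\mapsto xf(x)$ of
$H$, because $W\le H\cap B$. This embeds $E$, compatibly with the action
of $X$, in $\Aut(H)=X/H^*$. Hence $[E,A]$ lies in the image of the
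normal subgroup $A$, and is centralized by $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $X=\Hol(G)$, and write $A_i^*=\lambda(A_i)$ and $M_i=A_iA_i^*$. We
begin with a consequence of the maximality of $n$.

\smallskip
$(\ast)$ \emph{Let $A$ be one of the $A_i$ or $A_i^*$. If $N_1,N_2$ are
commuting normal subgroups of $X$ with $A\le N_1N_2$, then $A\le N_1$ or
$A\le N_2$.}
\smallskip

By symmetry we may take $A=A_i$. We have $A=[A,N_1][A,N_2]$. So $A$ is
also the product of the last terms of the derived series of the two
factors. These are commuting, perfect, characteristic subgroups of $G$,
and one of them is trivial by the maximality of $n$. This proves
$(\ast)$.

By hypothesis, the rule $ab\mapsto a^{-1}b$, for $a\in A_i$ and
$b\in\prod_{j\ne i}A_j$, is a well-defined permutation of $G$. It
commutes with $\Aut(G)$ and with $M_j$ for $j\ne i$, and it conjugates
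$\rho(a)$ to $\lambda(a^{-1})$ for $a\in A_i$. So it induces an
involution $\sigma_i\in\Aut(X)$, which exchanges $A_i$ and $A_i^*$, and
is trivial on $X/M_i$. The $\sigma_i$ generate an elementary abelian
$2$-group $T$.

Let $\Gamma$ be the permutation group induced by $\Aut(X)$ on $\Cc$, and
denote images in $\Gamma$ by bars. By Lemma~\ref{lemma:chief}, the
supports of the $\bar\sigma_i$ are the sets $\Cc(M_i)$, which are
non-empty and pairwise disjoint.

\smallskip
\emph{Step 1. For $\alpha\in\Aut(X)$, we have $\bar\alpha=1$ if and only
if $G^\alpha=G$. In this case $\alpha$ preserves every normal subgroup
of $X$ that lies in $G$ or in $G^*$.}

If $\bar\alpha=1$, then $G^\alpha=G$ by
Lemma~\ref{lemma:chief}\eqref{item:det}. Conversely, let $G^\alpha=G$,
so that $\alpha$ also preserves $G^*=C_X(G)$. By
Proposition~\ref{prop:basic}\eqref{item:full}, $\alpha$ acts on $G$ and
on $X/G^*$ as conjugation by an element of $X$. The same is true for
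$G^*$ and $X/G$. Every $C\in\Cc$ contains $G$ or $G^*$, and both claims
follow.

\smallskip
\emph{Step 2. The group $\bar T$ is a Sylow $2$-subgroup of $\Gamma$.}

It suffices to show that $\bar T$ is self-normalizing. Let $\bar\alpha$
normalize it. Then $\bar\alpha$ permutes the $\bar\sigma_i$, as they are
the non-trivial elements of $\bar T$ whose supports are minimal under
inclusion. So $\alpha$ permutes the perfect subgroups $M_i$. Let
$M_i^\alpha=M_j$. By $(\ast)$, each of $A_j,A_j^*$ lies in one of
$A_i^\alpha,(A_i^*)^\alpha$. Each of these two pairs yields a partition
of $\Cc(M_j)$ into two non-empty sets. So the partitions coincide, and
hence so do the pairs. Therefore $G^\alpha$ is a product of one member
from each pair $\{A_j,A_j^*\}$, and $G^{\alpha t}=G$ for some $t\in T$.
By Step~1, $\bar\alpha\in\bar T$.

\smallskip
Now let $\Hol(H)\cong X$. Then $H$ is finite. Through an isomorphism we
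regard $H$ and $H^*$ as subgroups of $X$, and we let $\tau\in\Aut(X)$ be
induced by inversion on $H$. We are free to change the isomorphism by an
automorphism of $X$. Since $\tau^2=1$, by Step~2 we may thus assume that
$\bar\tau=\prod_{i\in I}\bar\sigma_i$ for some
$I\subseteq\{1,\dots,n\}$.

\smallskip
\emph{Step 3. We have $I=\{1,\dots,n\}$.}

Let $j\notin I$. By Step~1, and since the $\sigma_i$ with $i\in I$
centralize $M_j$, the automorphism $\tau$ preserves every normal
subgroup of $X$ contained in $A_j$ or in $A_j^*$. Hence
\[
 H\cap A_j=(H\cap A_j)^\tau=H^*\cap A_j\le H\cap H^*=Z(H),
\]
and likewise for $A_j^*$. So $[HH^*,A_jA_j^*]\le Z(H)$, which
contradicts Lemma~\ref{lemma:central}.

\smallskip
By Step~3 and Lemma~\ref{lemma:chief}, we have $A_i^\tau=A_i^*$ for all
$i$, and $\Cc(HH^*)=\Cc(GG^*)$, so that $GG^*\le HH^*$. By $(\ast)$, one
member of each pair $\{A_i,A_i^*\}$ lies in $H$, and the other one lies
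in $H^*$. Thus $G^t\le H$ and $(G^*)^t\le H^*$ for some $t\in T$.
Finally,
\[
 H=C_X(H^*)\le C_X((G^*)^t)=G^t,
\]
so $H=G^t\cong G$.
\end{proof}

\subsection{The other centers}

For the second part of Theorem~\ref{thm:perfect} we use the following
groups, which are constructed in Section~\ref{sec:blocks}.

\begin{proposition}\label{prop:blocks}
For every $m\ge2$ there are finite perfect groups $W$ of arbitrarily
large order such that
\begin{enumerate}
\item $Z(W)$ is cyclic of order $m$, and $\Aut(W)$ fixes it elementwise;
\item $W/Z(W)$ has a unique minimal normal subgroup, which is
non-abelian, and $\Aut(W)$ acts faithfully on this subgroup;
\item $\Out(W)$ is isomorphic to the Mathieu group $M_{11}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}\eqref{item:flexible}]
Write $Z=Z_1\times\dots\times Z_k$, with the $Z_i$ cyclic and
non-trivial, and $\Size{Z_1}>2$. Choose $W_0$ as in
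Proposition~\ref{prop:blocks}, with center $Z_1$. Let $K$ be the central
product of $W_0$ and $Z$ amalgamating $Z_1$, and let $L=\Hol_Z(K)$. Next
choose $W_1,\dots,W_k$ as in the proposition, with centers
$Z_1,\dots,Z_k$, so that the orders $\Size{W_i/Z_i}$ are distinct and
larger than $\Size{L}$. Put $R=W_1\times\dots\times W_k$, and define $G$
and $H$ as in Theorem~\ref{thm:trade}. We check the hypotheses of that
theorem.

Since $K'=W_0$, no automorphism of $K$ inverts $Z$, and
$\Aut_Z(K)=\Aut(W_0)$. So $\Out_Z(K)\cong M_{11}$, and (b) holds.

The socles of $K/Z$ and $K^*/Z$ are minimal normal subgroups of $L/Z$,
with centralizers $K^*/Z$ and $K/Z$. These centralizers intersect
trivially, so $L/Z$ is centerless and has no other minimal normal
subgroup. Hence each $\alpha\in\Aut_Z(L)$ preserves or exchanges $K$ and
$K^*$. In the second case $\alpha\sigma$ would induce an automorphism of
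$K$ inverting $Z$. This gives (c).

A finite centerless group has a unique decomposition into directly
indecomposable factors \cite[3.3.8]{Rob}, so its automorphisms permute
these factors. Apply this to $R/Z$, $G/Z$ and $H/Z$. By the choice of
the orders, each $W_iZ$ with $i\ge1$ is characteristic in $R$, $G$ and
$H$, and so is $W_i=(W_iZ)'$. This gives (a), and shows that $R$ and its
centralizer are characteristic in $G$ and in $H$. An automorphism of $G$
also preserves the pair $\{K,K^{\op}\}$. It fixes $Z$, so it cannot
exchange the two. Thus (d) holds.

We conclude that $\Hol(G)\cong\Hol(H)$, and that $H$ is an extension of
$G$ by $M_{11}$. Both groups have center $Z$. As $G$ is generated by the
perfect groups $W_0$, $W_0^{\op}$ and $R$, both are perfect.
\end{proof}

\section{Proof of Proposition~\ref{prop:blocks}}\label{sec:blocks}

In \cite[Section~8]{CDV}, following D.~Holt, the center of $\SL(3,r)$ is
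made rigid by means of a module that is not preserved by the graph
automorphism. We use a permutation representation in the same spirit,
chosen so as to exclude the diagonal automorphisms as well.

Put $n=m^2$ if $m$ is odd, and $n=2m^2$ if $m$ is even. Then $n\ge8$,
and $m$ divides $n(n-1)/2$. By Dirichlet's theorem there are infinitely
many primes $r>3$ with $r\equiv1+m\pmod n$. For these we have
$\gcd(n,r-1)=m$, so the center of $\SL(n,r)$ is cyclic of order $m$. Let
$J=\PSL(n,r)$. Since $r$ is prime, $\Aut(J)$ is the extension of
$\PGL(n,r)$ by the graph automorphism \cite[Theorem~3.2]{Wilson}.

Let $N\le J$ be the group of upper unitriangular matrices, and let
$c_1,\dots,c_{n-1}$ be the superdiagonal entries, which are coordinates
on $N/N'$. Define
\[
 U_0=\{u\in N:c_1=c_2,\ c_2+\dots+c_{n-1}=0\}.
\]
Let $T$ be the image in $\PGL(n,r)$ of the group of matrices
$\diag(1,t,\dots,t^{n-1})$. Their determinants are $m$-th powers, and
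hence $n$-th powers, in $\F_r^\times$. So $T\le J$. The group $T$ acts
on $N/N'$ as the group of all non-zero scalars. Put $U=U_0T$.

We claim that
\begin{equation}\label{eq:self}
 N_{\Aut(J)}(U)=U.
\end{equation}
Let $\alpha$ normalize $U$, and hence $U_0=O_r(U)$. The group $U_0$
contains an element with all $c_i\ne0$. Such an element fixes a unique
complete flag, so $\alpha$ normalizes $N$. It therefore acts on $N/N'$
by rescaling the coordinates, and it reverses their order precisely when
$\alpha\notin\PGL(n,r)$.

Consider the non-zero linear forms that vanish on $U_0/N'$. Up to
scalars, $c_1-c_2$ is the only one involving just two coordinates, and
$c_2+\dots+c_{n-1}$ is the only one not involving $c_1$. So $\alpha$
does not reverse the coordinates, and it rescales all of them by the
same factor. That is, $\alpha\in NT$. As $T$ is self-normalizing in
$NT/U_0\cong\F_r^2\rtimes\F_r^\times$, we get~\eqref{eq:self}.

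Let $S=M_{11}$, a simple group all of whose automorphisms are inner. Let
$\Omega$ be the set of cosets of $U\times1$ in $Q=J\times S$, on which
$Q$ acts faithfully. Define
\[
 W=S^\Omega\rtimes(\SL(n,r)\times S),
\]
where the second factor permutes the coordinates through $Q$. Then $W$
is perfect, $Z(W)=Z(\SL(n,r))$, and $\bar W=W/Z(W)=S^\Omega\rtimes Q$.
The base group $S^\Omega$ is the unique minimal normal subgroup of
$\bar W$, and has trivial centralizer. So $\Aut(\bar W)$ is the
normalizer of $\bar W$ in $\Aut(S^\Omega)=S^\Omega\rtimes S(\Omega)$,
that is,
\[
 \Aut(\bar W)=S^\Omega\rtimes N_{S(\Omega)}(Q).
\]

An element of $N_{S(\Omega)}(Q)$ induces an automorphism of $J\times S$
that preserves the conjugacy class of $U\times1$. By~\eqref{eq:self},
this automorphism is inner. Hence $N_{S(\Omega)}(Q)=Q\times C$, where
\[
 C=C_{S(\Omega)}(Q)\cong N_Q(U\times1)/(U\times1)\cong S.
\]
The group $C$ acts on $W$ by permuting the coordinates of $S^\Omega$ and
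centralizing $\SL(n,r)\times S$. As $W$ is perfect, $\Aut(W)$ embeds in
$\Aut(\bar W)$. Therefore $\Aut(W)=\Inn(W)\rtimes C$. This group fixes
$Z(W)$ elementwise and acts faithfully on $S^\Omega$, and
$\Out(W)\cong M_{11}$. Letting $r$ grow gives groups of arbitrarily
large order. \qed

\end{document}
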